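\documentclass[11pt]{elsarticle}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\dist}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\pd}[2]{\frac{\p #1}{\p #2}}
\newcommand{\vf}[1]{\frac{\p}{\p #1}}
\newcommand{\R}{\mathbb{R}}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}

\begin{document}

\begin{frontmatter}

\title{A short proof of the tangent bundle splitting for second order partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saunders, Rossi and Prince showed that a system of second order PDEs of connection type, a closed $1$-form and a transverse vector field together split the tangent bundle of the first jet manifold into three eigendistributions. We prove their theorem without solving any eigenvector equation: the operator concerned is block triangular with respect to the image and kernel of the vertical endomorphism, and its diagonal blocks are distinct scalars. The proof needs no special coordinates, and it does not need the $1$-form to be closed.
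\end{abstract}

\end{frontmatter}


\section{Introduction}

Much of the geometry of second order ordinary differential equations rests on one construction. The equations define a vector field, and the Lie derivative of the vertical endomorphism along this field has eigenspaces which split the tangent bundle and provide a non-linear connection. For autonomous equations this goes back to Grifone~\cite{Gri72} (see also~\cite{Cra83}), and for time-dependent equations to Crampin, Prince and Thompson~\cite{CPT84} (see also~\cite{BuCo09}). Related constructions are known for a vector field paired with a distribution~\cite{JaKr23}, and for partial differential equations on bundles of $k$-velocities~\cite{RSV11}.

Saunders, Rossi and Prince~\cite{SRP14} extended the splitting to systems of connection type,
\begin{equation}
\label{Epde}
\frac{\p^2 y^\sigma}{\p x^i \p x^j} = F^\sigma_{ij} \biggl( x^k, y^\nu, \pd{y^\nu}{x^k} \biggr) \, , \qquad 1 \le \sigma, \nu \le m \, , \quad 1 \le i,j,k \le n \, .
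\end{equation}
On the manifold of independent variables they take a closed $1$-form $\varphi$, which selects a vertical endomorphism, and a vector field $v$ with $i_v\varphi \ne 0$, which selects a direction of differentiation. Their main theorem~\cite[Theorem~4.2]{SRP14} says that the resulting Lie derivative has three eigendistributions, of ranks $m$, $mn+n-m$ and $m$, whose direct sum is the whole tangent bundle. They prove it by writing out the operator in coordinates and treating the three eigenvector problems in turn. The last of these is a linear system involving derivatives of $F^\sigma_{ij}$ and $\varphi$, and is solved in charts where $\varphi = dx^1$. This is the only earlier proof known to us; the sequel~\cite{RSP15} quotes the theorem under the same hypotheses.

Our purpose is to show that none of these eigenvector problems has to be solved. The image and kernel of the vertical endomorphism form a flag, and the Lie derivative acts on the three successive quotients as the scalars $i_v\varphi$, $0$ and $-i_v\varphi$. Both the splitting and the ranks follow at once. The only calculation is one bracket, in which the functions $F^\sigma_{ij}$ do not appear. Since $\varphi$ is never differentiated in the proof, we also find that it need not be closed.

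The method is an adaptation of Grifone's, and so we begin by recalling his argument. We then fix notation and give the proof, which occupies Section~\ref{Sproof}. The remaining sections are not needed for the theorem: they recover the two further splittings and the coordinate formulas of~\cite{SRP14}, and give an example where $\varphi$ is not closed.


\section{The model argument for second order ODEs}

On a tangent manifold $TM$ the vertical endomorphism $S$ satisfies $\im S = \ker S$. If $\Gamma$ is a second order vector field then $S[SU,\Gamma] = SU$ for every vector field $U$, and from this identity the operator $L = \Lie_\Gamma S$ is found to satisfy
\begin{equation*}
LS = S \, , \qquad SL = -S
\end{equation*}
(see~\cite{Gri72}, where the operator used is $-L$). Thus $L+1$ takes its values in $\ker S$, and $L-1$ vanishes on $\im S$. These bundles coincide, so $L^2 = 1$.

With several independent variables the two relations survive, apart from a scalar factor, but $\ker S$ is much larger than $\im S$. The extra observation we need is that $L$ maps $\ker S$ into $\im S$, so that it acts as zero on the quotient. This will be immediate from the definition of a Lie derivative.


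\section{Jet structures for PDEs of connection type}

All objects are smooth, and our notation follows~\cite{Sau89,SRP14}. Let $\pi : Y \to X$ be a fibred manifold with $\dim X = n$ and $\dim Y = m+n$, where $m, n \ge 1$. Any fibred coordinates $(x^i, y^\sigma)$ induce coordinates $(x^i, y^\sigma, y^\sigma_i)$ on the first jet manifold $J^1\pi$, which has dimension $mn+m+n$. The contact forms are $\omega^\sigma = dy^\sigma - y^\sigma_i dx^i$, and they annihilate the bundle $V\pi_{1,0} = \Span\{\p/\p y^\sigma_i\}$ of vectors vertical over $Y$. Functions on $X$ will be identified with their pullbacks to $J^1\pi$.

A nowhere vanishing $1$-form $\varphi = \varphi_i dx^i$ on $X$ defines the vertical endomorphism
\begin{equation*}
S = S_1^\varphi = \omega^\sigma \otimes V_\sigma \, , \qquad V_\sigma = \varphi_i \vf{y^\sigma_i} \, .
\end{equation*}
The $m$ vector fields $V_\sigma$ are independent, as are the $m$ forms $\omega^\sigma$. So $\im S$ is spanned by the $V_\sigma$, and $\ker S$ is the contact distribution $\{\omega^\sigma = 0\}$. In particular
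\begin{equation}
\label{Eflag}
\im S \subset \ker S \subset TJ^1\pi \, , \qquad \rank (\im S) = m \, , \qquad \rank (\ker S) = mn+n \, ,
\end{equation}
and $S^2 = 0$.

The system~\eqref{Epde} is represented by a second order connection, that is, a section $\Gamma : J^1\pi \to J^2\pi$, with components $F^\sigma_{ij} = F^\sigma_{ji}$. The connection lifts a vector field $v = v^i \p/\p x^i$ on $X$ to the vector field
\begin{equation*}
\Gamma_v = v^i \Gamma_i \, , \qquad \Gamma_i = \vf{x^i} + y^\sigma_i \vf{y^\sigma} + F^\sigma_{ij} \vf{y^\sigma_j}
\end{equation*}
on $J^1\pi$. We write $D_\Gamma$ for the distribution spanned by the $\Gamma_i$.


\section{The eigenspace splitting for systems of PDEs}
\label{Sproof}

Put $\lambda = i_v\varphi$ and $L = \Lie_{\Gamma_v} S$, so that $LU = [\Gamma_v, SU] - S[\Gamma_v, U]$ for every vector field $U$.

\begin{lemma}
\label{Lflag}
The operator $L$ satisfies
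\begin{equation*}
L(\ker S) \subset \im S \, , \qquad LS = \lambda S \, , \qquad SL = -\lambda S \, .
\end{equation*}
\end{lemma}
\begin{proof}
For a local section $U$ of $\ker S$ the definition of $L$ reduces to
\begin{equation}
\label{Eker}
LU = S[U, \Gamma_v] \, ,
\end{equation}
which gives the first assertion.

Now take $U = U^\sigma_i \, \p/\p y^\sigma_i$. This field annihilates $x^i$, $y^\sigma$ and $v^i$, whereas $\Gamma_v(x^i) = v^i$ and $\Gamma_v(y^\sigma) = v^i y^\sigma_i$. Hence $[U,\Gamma_v](x^i) = 0$ and $[U,\Gamma_v](y^\sigma) = v^i U^\sigma_i$, and~\eqref{Eker} becomes
\begin{equation}
\label{Evert}
LU = v^i U^\sigma_i \, V_\sigma \, .
\end{equation}
In particular $LV_\sigma = v^i\varphi_i V_\sigma = \lambda V_\sigma$, which is the second assertion.

The Lie derivative of $S^2 = 0$ is $LS + SL = 0$, and this gives the third.
\end{proof}

The lemma says that $L+\lambda$ maps $TJ^1\pi$ into $\ker S$, that $L$ maps $\ker S$ into $\im S$, and that $L-\lambda$ maps $\im S$ to zero. Therefore
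\begin{equation*}
(L-\lambda) \, L \, (L+\lambda) = 0 \, ,
\end{equation*}
and at each point the matrix of $L$ in a basis adapted to the flag~\eqref{Eflag} is
\begin{equation*}
\begin{pmatrix}
\lambda I_m & * & * \\
0 & 0_{mn+n-m} & * \\
0 & 0 & -\lambda I_m
\end{pmatrix} .
\end{equation*}
Suppose that $\lambda$ vanishes nowhere. Then $L$ is annihilated at each point by a polynomial with distinct real roots, so it is diagonalizable, and the dimensions of its eigenspaces are the multiplicities on the diagonal of this matrix. The eigenspaces form smooth distributions, because they are the kernels of the constant rank bundle maps $L-\lambda$, $L$ and $L+\lambda$. This completes the proof of the following theorem.

\begin{theorem}
\label{Tmain}
Let $\Gamma : J^1\pi \to J^2\pi$ be a second order connection, and let $\varphi$ be a $1$-form and $v$ a vector field on $X$ for which $\lambda = i_v\varphi$ vanishes nowhere. Then $\Lie_{\Gamma_v} S_1^\varphi$ has exactly the three eigenvalues $-\lambda$, $0$ and $\lambda$. The corresponding eigendistributions $\dist_-$, $\dist_0$ and $\dist_+$ are smooth, have ranks $m$, $mn+n-m$ and $m$, and satisfy
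\begin{equation*}
TJ^1\pi = \dist_- \oplus \dist_0 \oplus \dist_+ \, . \tag{A}
\end{equation*}
\qed
\end{theorem}

For closed $\varphi$ this is~\cite[Theorem~4.2]{SRP14}, whose positive eigenvalue $\lambda_2$ is $|\lambda|$. (Labelling by the sign of the eigenvalue merely interchanges the names $\dist_+$ and $\dist_-$ where $\lambda < 0$.) If $v$ is given only on an open subset of $X$, the theorem applies over that subset.


\section{Further splittings and coordinate formulas}

We keep the hypotheses of Theorem~\ref{Tmain}, and derive the two other splittings of~\cite{SRP14}.

\begin{prop}
We have $\dist_+ = \im S$, $\dist_0 \oplus \dist_+ = \ker S$ and $D_\Gamma \subset \dist_0$. There are splittings
\begin{align}
TJ^1\pi & = \dist_- \oplus D_\Gamma \oplus V\pi_{1,0} \, , \tag{B} \\
TJ^1\pi & = \dist_- \oplus D_\Gamma \oplus (\dist_0 \cap V\pi_{1,0}) \oplus \dist_+ \, , \tag{AB}
\end{align}
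the second having summands of ranks $m$, $n$, $mn-m$ and $m$.
\end{prop}
\begin{proof}
From $LS = \lambda S$ we get $\im S \subset \dist_+$, and from $SL = -\lambda S$ we get $\dist_0 \oplus \dist_+ \subset \ker S$. In both inclusions the ranks agree. As $\ker S = D_\Gamma \oplus V\pi_{1,0}$, splitting~(A) gives~(B). As $\dist_+ \subset V\pi_{1,0} \subset \dist_0 \oplus \dist_+$, we have $V\pi_{1,0} = (\dist_0 \cap V\pi_{1,0}) \oplus \dist_+$, giving~(AB) and its ranks. Finally, $\omega^\sigma([\Gamma_i,\Gamma_v]) = v^j (F^\sigma_{ij} - F^\sigma_{ji}) = 0$, so $L\Gamma_i = 0$ by~\eqref{Eker}.
\end{proof}

By~\eqref{Evert}, the summand $\dist_0 \cap V\pi_{1,0}$ is defined by the equations $v^i U^\sigma_i = 0$. To obtain a basis of $\dist_-$ we apply its projector $L(L-\lambda)/2\lambda^2$ to the fields $\p/\p y^\sigma$, which span a complement of $\ker S$. Since $[\Gamma_v, \p/\p y^\sigma]$ lies in $V\pi_{1,0}$,
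\begin{equation*}
L \vf{y^\sigma} = [\Gamma_v, V_\sigma] = -\lambda \vf{y^\sigma} - A^\nu_{\sigma k} \vf{y^\nu_k} \, , \qquad
A^\nu_{\sigma k} = v^i \biggl( \varphi_j \pd{F^\nu_{ik}}{y^\sigma_j} - \delta^\nu_\sigma \pd{\varphi_k}{x^i} \biggr) \, .
\end{equation*}
Using~\eqref{Evert} again, we find that in any fibred chart $\dist_-$ is spanned by
\begin{equation}
\label{Ehor}
H_\sigma = \vf{y^\sigma} + \biggl( \frac{A^\nu_{\sigma k}}{\lambda} - \frac{\varphi_k \, v^l A^\nu_{\sigma l}}{2\lambda^2} \biggr) \vf{y^\nu_k} \, .
\end{equation}
When $\varphi = dx^1$ and $v^1 = 1$ these are the fields $H_\sigma$ of~\cite{SRP14}.

Closedness is introduced in~\cite{SRP14} by a symmetry argument applied to the linear system for these coefficients. That argument is valid if one solution is required to serve for every $v$, but~\eqref{Ehor} shows that for each separate $v$ there is always a solution. Closedness is also used there to define a second order vertical endomorphism, and we make no claim about that construction.


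\section{An example}

Take $X = \R^3$ with a single dependent variable $y$, let $F_{ij} = 0$, and choose
\begin{equation*}
\varphi = dx^1 - x^2 dx^3 \, , \qquad v = \vf{x^1} + \vf{x^2} \, ,
\end{equation*}
so that $\lambda = 1$. Here $\varphi \wedge d\varphi \ne 0$, so there is no chart in which $\varphi$ is even a multiple of the differential of a coordinate. Nevertheless Theorem~\ref{Tmain} applies. In~\eqref{Ehor} we have $A_1 = A_2 = 0$ and $A_3 = 1$, and the three eigendistributions are
\begin{gather*}
\dist_- = \Span \biggl\{ \vf{y} + \vf{y_3} \biggr\} \, , \qquad
\dist_+ = \Span \biggl\{ \vf{y_1} - x^2 \vf{y_3} \biggr\} \, , \\
\dist_0 = \Span \biggl\{ \Gamma_1, \, \Gamma_2, \, \Gamma_3, \, \vf{y_1} - \vf{y_2}, \, \vf{y_3} \biggr\} \, .
\end{gather*}


\end{document}
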